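\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eb}{\overline{e}}

\begin{document}

\title{Rainbow triangles and colour classes of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n,k)$ be the largest number of edges in an edge-coloured graph on $n$ vertices that has no rainbow triangle and uses no colour more than $k$ times. Aharoni, DeVos and Holzman introduced this function in connection with the Caccetta-H\"aggkvist conjecture, and found its value and the extremal graphs for $n \ge 36k^{10}(k+1)^4$. We prove that their theorem holds for all $n \ge 1000k$. This is best possible up to the constant factor, since the statement fails for $n=3k+1$ whenever $k \ge 2$.
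\end{abstract}

\maketitle

\section{Introduction}

The problem studied here has its origin in a conjecture on short directed cycles:

\begin{conjecture}[Caccetta-H\"aggkvist \cite{ch}]\label{chconj}
Let $r$ be a positive integer. If all out-degrees in an $n$-vertex digraph are at least $\frac nr$, then some directed cycle has length at most $r$.
\end{conjecture}

Even the case $r=3$ is open. Hladk\'y, Kr\'al' and Norin \cite{hkn} proved it with $0.3465n$ in place of $\frac n3$.

Aharoni proposed a stronger statement about undirected graphs. All our graphs are simple, and edge colourings need not be proper. A \emph{colour class} is the set of all edges of one colour, and a subgraph is \emph{rainbow} if no colour occurs on it twice.

\begin{conjecture}[Aharoni, see \cite{adh}]\label{aharoniconj}
Let $r$ be a positive integer. An edge-coloured $n$-vertex graph having $n$ colour classes of size at least $\frac nr$ has a rainbow cycle of length at most $r$.
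\end{conjecture}

Conjecture \ref{chconj} is recovered by colouring each arc by its tail. Following work of Hompe and Huynh \cite{hh}, a recent preprint of Hao, Lei, Liu and Xu \cite{hllx} finds a rainbow cycle of length at most $r+5000$. For $r=3$, Aharoni, DeVos and Holzman \cite{adh} showed that $n$ classes of size $\frac{2n}{5}$ force a rainbow triangle, and Hompe, Qu and Spirkl \cite{hqs} lowered the size to $0.3988n$. Further results are surveyed in \cite{cghi}.

The case $r=3$ suggests a Tur\'an-type problem. Call an edge-coloured graph \emph{$k$-admissible} if it has no rainbow triangle and no colour class with more than $k$ edges, and let $g(n,k)$ be the maximum number of edges in a $k$-admissible graph on $n$ vertices. The main theorem of \cite{adh} gives $g(n,k)$, and the extremal graphs, for $n \ge 36k^{10}(k+1)^4$. Thus it covers $k$ up to order $n^{1/14}$, and we know of no later extension of this range. In Conjecture \ref{aharoniconj}, however, $k$ is proportional to $n$.

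In this paper we determine $g(n,k)$ and the extremal graphs for all $k \le \frac{n}{1000}$ (Theorem \ref{main}). The constant $1000$ is not optimized, but it cannot be replaced by $3$. Our range does not reach $k=\frac n3$, so we obtain no new case of the two conjectures.

\section{Triangles and stars}

Throughout, $\ell=k-1$ and $c(uv)$ is the colour of the edge $uv$. For disjoint vertex sets $A$ and $B$, we write $e(A)$ and $e(A,B)$ for the numbers of edges inside $A$ and between $A$ and $B$, and $\eb(A)$ and $\eb(A,B)$ for the corresponding numbers of non-adjacent pairs. A vertex is not counted as its own non-neighbour. The number of triangles in $G$ is $t(G)$.

We begin with four facts taken from \cite{adh}.

\begin{lemma}\label{basic}
Let $G$ be a $k$-admissible graph with $n$ vertices and $m$ edges. Then:
\begin{enumerate}
\item $t(G) \le \frac12 \ell m$.
\item $e(N(v)) \le \ell\, d(v)$ for every vertex $v$.
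\item $m \le \frac{n^2}{4}+\frac38 \ell n$.
\item $G$ does not contain $K_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each triangle contains a pair of edges of the same colour, and the pair determines the triangle. Every edge lies in at most $\ell$ such pairs. This gives (1), and also (2), because one of any two edges of a triangle through $v$ is incident with $v$. Part (3) follows from (1) and Goodman's inequality $t(G) \ge \frac{4m}{3n}(m-\frac{n^2}{4})$, valid for all graphs \cite{go}. Part (4) is \cite[Lemma 4.1]{adh}, a consequence of Gallai's theorem \cite{ga}: a colouring of $K_q$ with no rainbow triangle uses some colour at least $q-1$ times.
\end{proof}

By a \emph{star} we mean a set $T$ of vertices with a distinguished \emph{centre} $v \in T$, joined to all other vertices of $T$ by edges of a single colour. One vertex alone is a star. In a $k$-admissible graph we put
\[ z(T)=k+1-|T|, \]
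so $0 \le z(T) \le k$. A vertex $x \notin S$ \emph{splits} a set $S$ if at least two colours appear on the edges from $x$ to $S$. It splits an edge if it splits the set of its two ends.

\begin{observation}\label{split}
If $T$ is a star in a $k$-admissible graph, then at most $z(T)$ neighbours of its centre split $T$. In particular, every edge is split by at most $\ell$ vertices.
\end{observation}

\begin{proof}
If a neighbour $x$ of the centre $v$ splits $T$, then $c(xy) \ne c(xv)$ for some $y \in T$. One of $xy,xv$ must then have the colour of the star. Apart from the $|T|-1$ edges of the star, at most $z(T)$ edges have this colour.
\end{proof}

The observation is strongest for stars of size close to $k$. Gy\'arf\'as and Simonyi \cite{gsi} proved that a colouring of $K_q$ without rainbow triangles has a vertex of degree at least $\frac{2q}{5}$ in some colour. We need almost spanning stars, in graphs that are only nearly complete, and the bound on the colour classes provides them. The next proof is an undirected form of the averaging over a neighbourhood that is familiar from work on Conjecture \ref{chconj}.

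\begin{lemma}\label{largest}
Suppose that each vertex of a $k$-admissible graph has at most $\delta$ non-neighbours. If $T$ is a largest star and $v$ is its centre, then
\[ |N(v) \setminus T| \le 2\delta+2\sqrt{z(T)}. \]
\end{lemma}

\begin{proof}
Let $P=T \setminus \{v\}$ and $S=N(v) \setminus T$, and put $p=|P|$, $s=|S|$ and $z=z(T)=k-p$. We may assume that $s>2\sqrt z$. Partition $N(v)$ according to the colour of the edge to $v$. By the choice of $T$, one part is $P$, and the other parts $S_1,S_2,\ldots$ have sizes $d_i \le p$. A pair meeting two different parts has an end in $S$, so the number of edges between different parts is at least
\[ ps+\binom s2-\sum_i \binom{d_i}{2}-\delta s. \]
Each such edge forms a triangle with $v$, and so has the colour of one of the two parts it joins. Charge it to that part.

The part $P$ is charged at most $z$ times. Every vertex of $S_i$ meets at most $p$ edges of the colour of $S_i$, one of which goes to $v$. Hence $S_i$ is charged at most $d_i(p-1)$ times. Its charge is also at most
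\[ k-d_i=d_i(p-1)+z-(d_i-1)p \le d_i(p-1)+z-2\binom{d_i}{2}. \]
Comparing the two counts, we get
\[ \binom s2+s \le \delta s+z+\sum_i \min\left\{ \binom{d_i}{2},\ z-\binom{d_i}{2} \right\}. \]
The $i$th minimum is at most $d_i^2/2$ and at most $z/2$, so it is at most their geometric mean $d_i\sqrt z/2$. Dividing by $s/2$ gives $s+1 \le 2\delta+\frac{2z}{s}+\sqrt z \le 2\delta+2\sqrt z$.
\end{proof}

In our applications only the total number of missing edges is known.

\begin{lemma}\label{star}
Let $B \ne \emptyset$ and $X$ be disjoint vertex sets in a $k$-admissible graph $G$, and let $M=\eb(B)+\eb(B,X)$. Assume that $6M<|B|^2$ or $X=\emptyset$. Then there is a star $T \subseteq B$, with centre $v$, such that
\[ |B \setminus T|+\eb(v,X) \le \sqrt{6M}+2\sqrt{z(T)}. \]
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{6M}$. If $X=\emptyset$ and $\rho \ge |B|$ then a single vertex will do, so assume $\rho<|B|$. Let $B_0=B$. For $i=0,1,\ldots,\lfloor \rho \rfloor$, if some vertex of $B_i$ has more than $(\rho-i)/3$ non-neighbours in $B_i \cup X$, delete it to obtain $B_{i+1}$; otherwise stop. If we never stopped, the number of distinct non-adjacent pairs found would exceed
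\[ \sum_{i=0}^{\lfloor \rho \rfloor} \frac{\rho-i}{3} \ge \int_0^\rho \frac{\rho-x}{3}\,dx=M. \]
So we stop at some $i \le \rho$, and $B_i \ne \emptyset$. Apply Lemma \ref{largest} to $G[B_i]$ with $\delta=(\rho-i)/3$. The centre $v$ has at most $\delta$ non-neighbours in $B_i \cup X$, and therefore
\[ |B \setminus T|+\eb(v,X) \le i+\delta+2\delta+2\sqrt{z(T)}=\rho+2\sqrt{z(T)}. \qedhere \]
\end{proof}

\section{Colour classes of linear size}

We recall the construction of \cite{adh}. The graph $H^k_{a,b}$ consists of an independent set $A$ of size $a \ge 0$, completely joined to a set $B$ of size $b \ge 0$. The set $B$ induces a disjoint union of cliques, all of size $k$ except for at most one smaller clique. List the vertices with $A$ first, and colour each edge by the pair consisting of its earlier end and the clique containing its later end. In every triangle the two edges at the earliest vertex get the same colour, so $H^k_{a,b}$ is $k$-admissible.

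Let $f(b)$ be the number of edges inside $B$, and let
\[ h(n)=\max_{a+b=n} |E(H^k_{a,b})|=\max_{a+b=n} \big( ab+f(b) \big). \]
The dependence of $f$ and $h$ on $k$ is suppressed. Clearly $g(n,k) \ge h(n)$.

\begin{theorem}\label{main}
Let $k \ge 1$ and $n \ge 1000k$. Then $g(n,k)=h(n)$. Moreover, every $k$-admissible graph with $n$ vertices and $h(n)$ edges is isomorphic, as an uncoloured graph, to $H^k_{a,n-a}$ for some $a$.
\end{theorem}

Theorem 3.3 of \cite{adh} is the same statement for $n \ge 36k^{10}(k+1)^4$. We give the proof in the next section. The value of $h(n)$ is known explicitly:

\begin{proposition}[{\cite[Proposition 3.4]{adh}}]\label{best}
Write $n=2tk+r$ with $1 \le r \le 2k$. The maximum defining $h(n)$ is attained at $b=tk+\min\{r,k\}$, and
\[ h(n)=\frac{n^2}{4}+\frac{(k-1)n}{4}+
\begin{cases}
-\frac14 r(k+1-r) & \text{if } r \le k,\\[2pt]
\frac14 (r-k-1)(2k-r) & \text{if } r>k.
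\end{cases} \]
\end{proposition}

Conjecture \ref{aharoniconj} concerns the number of large colour classes needed to force a rainbow triangle. For about half of the values of $n$ in our range, the theorem gives this number exactly.

\begin{corollary}
Let $n \ge 1000k$. An edge-coloured $n$-vertex graph with more than $h(n)/k$ colour classes of size at least $k$ has a rainbow triangle. If $\lfloor n/k \rfloor$ is odd, then $\lfloor h(n)/k \rfloor$ such classes do not suffice.
\end{corollary}

\begin{proof}
For the first part, keep exactly $k$ edges from each of these classes and apply Theorem \ref{main}. If $\lfloor n/k \rfloor$ is odd, the value of $b$ in Proposition \ref{best} is divisible by $k$. In $H^k_{n-b,b}$ all classes between $A$ and $B$ then have size $k$, and inside $B$ the sizes $1,\ldots,k-1$ occur equally often. Merge the latter classes in pairs of total size $k$, discarding at most one class of size $k/2$. Merging creates no rainbow triangle.
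\end{proof}

A linear lower bound on $n$ is necessary in Theorem \ref{main}. It is shown in \cite[Example 3.5]{adh} that $g(3k-1,k)>h(3k-1)$ for $k \ge 2$, and the standard extremal example for Conjecture \ref{chconj} goes slightly further.

\begin{example}
Let $k \ge 2$ and $n=3k+1$. On the vertex set $\mathbb Z_n$, join each $i$ to $i+1,\ldots,i+k$ in colour $i$. This graph is $k$-admissible and has $nk=h(n)$ edges. Both it and its complement are connected, which is true of no $H^k_{a,n-a}$. So the conclusion of Theorem \ref{main} fails.
\end{example}

We do not know whether $g(n,k)=h(n)$ for all $n \ge 3k$. Since $h(3k)=3k^2-k$, this would give Conjecture \ref{aharoniconj} for $r=3$ and $n$ divisible by $3$, and hence, by tripling every vertex, the case $r=3$ of Conjecture \ref{chconj}.

\section{Proof of Theorem \ref{main}}

The case $k=1$ is Mantel's Theorem, so from now on $k \ge 2$. If $r$ is the remainder of $b$ modulo $k$, then
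\begin{equation}\label{fformula}
f(b)=\frac{\ell b}{2}-\frac{r(k-r)}{2}, \qquad\text{so}\qquad 0 \le \frac{\ell b}{2}-f(b) \le \frac{k^2}{8} \le \frac{k\ell}{4}.
\end{equation}
We shall need a few more elementary facts about $f$ and $h$.

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item A disjoint union of cliques of size at most $k$, on $b$ vertices, has at most $f(b)$ edges, with equality only if at most one clique is smaller than $k$. In particular $f(b+b') \ge f(b)+f(b')$.
\item If $s_1,s_2,s_3$ are non-negative integers with sum $s \le k$, then
\[ f(3k-s)=f(k-s_1)+f(k-s_2)+f(k-s_3)+s_1s_2+s_1s_3+s_2s_3. \]
\item A graph on $b$ vertices with all degrees at most $\frac45k-1$ has at most $f(b)$ edges, with equality only if it is complete and $b \le k$.
\item $h(n) \ge \frac{n^2}{4}+\frac{\ell(n-k)}{4}$ and $h(n) \ge h(n-1)+\frac{n-1}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
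(1) If two cliques are smaller than $k$, moving a vertex from the smaller to the larger (either way if they are equal) gains edges.

(2) By \eqref{fformula}, $f(3k-s)-\sum_i f(k-s_i)=\frac12\sum_i s_i(k-s_i)-\frac12 s(k-s)$.

(3) This is clear for $b \le k$. Otherwise $b \ge k+r$, with $r$ as in \eqref{fformula}. There are at most $\frac{\ell b}{2}-\frac{kb}{10}$ edges, and $kb-5r(k-r) \ge (k-2r)^2+r^2>0$.

(4) For the first inequality take $b=\lceil n/2 \rceil$ and use \eqref{fformula}. For the second, take an optimal pair $(a,b)$ for $n-1$ and increase its smaller entry by $1$.
\end{proof}

As in \cite{adh}, most of the work is in the case of large minimum degree:

\begin{lemma}\label{mainlemma}
Let $G$ be a $k$-admissible graph with $n \ge 666k$ vertices, $m \ge h(n)$ edges and minimum degree at least $\frac{n-1}{2}$. Then $G$ is isomorphic to $H^k_{a,n-a}$ for some $a$.
\end{lemma}

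We also follow \cite{adh} in starting from a maximum cut. There, the components of each side are bounded by finding one vertex that sees a whole tree on $k+1$ vertices in a single colour, a step that already needs $n$ of order $k^2$. We instead break the denser side into balls of radius $3$, and find a large star in each. The stars show that a ball with more than $k$ vertices misses more edges than it gains, and then that edges on the sparser side cost more than they contribute.

\begin{proof}
Let $\{X,Y\}$ be a partition of $V(G)$ maximizing $e(X,Y)$. Put
\[ a=|X|, \quad b=|Y|, \quad e_X=e(X), \quad e_Y=e(Y), \quad \mu=\eb(X,Y), \]
and assume that $e_X \le e_Y$. Since $m=ab+e_X+e_Y-\mu$ and $m \ge h(n) \ge ab+f(b)$, we have
\begin{equation}\label{start}
e_X+e_Y-\mu \ge f(b).
\end{equation}
A path is \emph{internal} if it lies in $G[X]$ or in $G[Y]$. The \emph{cross neighbours} of a vertex are its neighbours on the other side. Let $\Delta$ be the largest degree occurring in $G[X]$ or $G[Y]$. We establish the following properties in turn.

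\begin{enumerate}[label=(P\arabic*), wide, labelindent=0pt, itemsep=8pt, parsep=4pt]

\item\label{crude} \emph{$\Delta \le 6\ell$.}

The cut between $N(v)$ and its complement has $\sum_{u \in N(v)} d(u)-2e(N(v))$ edges. Averaging over $v$, and using Cauchy-Schwarz, Lemma \ref{basic}(1) and $m \ge n^2/4$, we get
\[ e(X,Y) \ge \frac1n \Big( \sum_u d(u)^2-6t(G) \Big) \ge \frac{4m}{n^2}\Big( m-\frac34 \ell n \Big) \ge \frac{n^2}{4}-\frac34 \ell n. \]
Thus $\mu \le \frac34 \ell n$. Let a vertex $v$ have $d$ neighbours on its own side and $d'$ cross neighbours. As the cut is maximum, $d' \ge d$, and so $d' \ge \frac{n-1}{4}$. By Lemma \ref{basic}(2), $dd'-\mu \le e(N(v)) \le 2\ell d'$. Hence $d \le 2\ell+\frac{3\ell n}{n-1} \le 6\ell$.

\item\label{degrees} \emph{$\Delta \le 1.05\ell$ and $|a-b| \le 2.1k$. Every vertex has at least $331k$ cross neighbours, and at most $2.1k$ non-neighbours on the other side.}

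Each vertex has at least $\frac{n-1}{2}-\Delta$ cross neighbours. So both sides have size between $\frac{n-1}{2}-\Delta$ and $\frac{n+1}{2}+\Delta$, and each vertex has at most $2\Delta+1$ non-neighbours on the other side.

Let $y \ne v$ be joined to $v$ by an internal path of length at most $i$. If a cross neighbour $x$ of $v$ is adjacent to all vertices of the path and splits none of its edges, then $c(xy)=c(xv)$. By Observation \ref{split}, this excludes at most $i(2\Delta+1+\ell)=i(2\Delta+k)$ cross neighbours. On the other hand, for fixed $x$ at most $\ell$ vertices $y \ne v$ satisfy $c(xy)=c(xv)$. If $v$ has $d'$ cross neighbours, the number $\nu_i$ of vertices $y \ne v$ joined to $v$ by such paths therefore satisfies
\begin{equation}\label{ballcount}
\nu_i \big( d'-i(2\Delta+k) \big) \le \ell d'.
\end{equation}
By \ref{crude} we have $d' \ge 327k$ and $2\Delta+k \le 13k$. Taking $i=1$ gives $\Delta \le \frac{327}{314}\ell \le 1.05\ell$, and the other assertions follow.

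\item\label{balls} \emph{If $y$ is joined to $v$ by an internal path of length at most $3$, then all but at most $9.3k$ cross neighbours $x$ of $v$ are joined to $y$ in colour $c(xv)$. Every ball of radius $4$ in $G[Y]$ has at most $1.04k$ vertices.}

Repeat the last argument, now with $2\Delta+k \le 3.1k$ and $d' \ge 331k$. For $i=4$, inequality \eqref{ballcount} gives $\nu_4 \le \frac{331}{318.6}\ell \le 1.04\ell$.
\end{enumerate}

\medskip

We now decompose $Y$. Let $Y_0=Y$. As long as $G[Y_{i-1}]$ has a vertex of degree greater than $\frac45k-1$, choose a vertex $w_i$ of maximum degree in this graph. Let $B_i$ and $Q_i$ be the balls of radius $1$ and $3$ around $w_i$ in $G[Y_{i-1}]$, and let $Y_i=Y_{i-1} \setminus Q_i$. The process ends with sets $Q_1,\ldots,Q_p$ and a remainder $R=Y_p$. Put
\[ q_i=|Q_i|, \qquad M_i=\eb(Q_i)+\eb(Q_i,X), \]
\[ \sigma_i=f(q_i)-e(Q_i)-e(Q_i,Y_i)+\eb(Q_i,X). \]
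The integer $\sigma_i$ measures the edges lost at $Q_i$. By \ref{balls}, $\frac45k<|B_i| \le q_i \le 1.04k$.

\begin{enumerate}[label=(P\arabic*), start=4, wide, labelindent=0pt, itemsep=8pt, parsep=4pt]

\item\label{oversize} \emph{If $q_i=k+j$ with $j \ge 1$, then $M_i \ge 5jk$.}

We drop the index $i$, and suppose that $M<5jk$. The vertex $w$ has the fewest non-neighbours in $G[Q]$, so $|Q \setminus B| \le 2\eb(Q)/q<10j$. Apply Lemma \ref{star} to $B$ and the empty set, obtaining a star $T \subseteq B$ with centre $v$. Since $1 \le j \le k/25$, the number $u=|Q \setminus T|$ satisfies
\[ u \le 10j+\sqrt{30jk}+2\sqrt k \le 10\sqrt{jk}. \]

Let $X'$ consist of those $x \in X$ that are adjacent to $w$ and $v$, split neither $T$ nor $\{v,w\}$, and satisfy $\eb(x,T) \le j$. The vertices $v$ and $w$ are equal or adjacent, and fewer than $5k$ vertices fail the last condition. So by \ref{degrees} and Observation \ref{split},
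\[ |X'| \ge 331k-2.1k-k-k-5k>321k. \]
For $x \in X'$, all edges from $x$ to $T \cup \{w\}$ have one colour, which we call $c_x$. Say that a pair $(x,y) \in X' \times Q$ is \emph{defective} unless $xy$ is an edge of colour $c_x$. As $|Q|=k+j$, each $x \in X'$ lies in at least $j$ defective pairs. Thus there are more than $321jk$ of them.

We count these pairs again from the side of $Q$. By \ref{balls}, at most $93jk$ of them have $y \in Q \setminus B$. At most $\eb(Q,X)$ of them are non-edges. All others are edges with $y \in B \setminus T$. For such a vertex $y$, let $\theta_y$ be the number of $x \in X'$ joined to $y$ in a colour different from $c_x$. We claim that
\begin{equation}\label{theta}
\theta_y \le 2u+j+\eb(y,T).
\end{equation}

We may assume that some vertex $x$ is counted by $\theta_y$. Then $y \ne w$, and $\theta_y \le k$ because all the vertices counted split the edge $wy$. The vertex $x$ sends at least $|T|-j=k-u$ edges of colour $c_x$ to $T$, so $y$ sends at most $u$ such edges. Also, $x$ and $y$ have at least $k-u-\eb(y,T)$ common neighbours $y' \in T$, and for each of them $c(yy')$ is $c_x$ or $c(xy)$. Hence the set $P$ of vertices of $T$ joined to $y$ in colour $c(xy)$ satisfies
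\[ k-|P| \le 2u+\eb(y,T). \]
If $|P| \le j$, then $\theta_y \le k \le k-|P|+j$. If $|P|>j$, then every vertex counted by $\theta_y$ has a neighbour in $P$, and so splits the star $P \cup \{y\}$ with centre $y$. Observation \ref{split} then gives $\theta_y \le k-|P|$. This proves \eqref{theta}.

Summing \eqref{theta} over the at most $u$ vertices of $B \setminus T$, we find that the total number of defective pairs is at most
\[ 93jk+2u^2+uj+M \le (93+200+1.04+5)jk<321jk, \]
a contradiction.

\item\label{loss} \emph{$e(Q_i,Y_i) \le 0.3\,\eb(Q_i)$ and $\sigma_i \ge \frac12 M_i$.}

Let $L_3$ and $L_4$ be the sets of vertices at distance exactly $3$ and $4$ from $w_i$ in $G[Y_{i-1}]$. By \ref{balls}, $|L_4| \le 1.04k-|B_i| \le 0.3|B_i|$. No edge joins $B_i$ to $L_3$, so
\[ e(Q_i,Y_i) \le |L_3||L_4| \le 0.3|L_3||B_i| \le 0.3\,\eb(Q_i). \]
With $j=\max\{q_i-k,0\}$ we have $f(q_i)=\binom{q_i}{2}-jk$. Hence $\sigma_i \ge 0.7M_i-jk$, and $jk \le 0.2M_i$ by \ref{oversize}.

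\item\label{budget} \emph{Let $\Gamma=f(b)-\sum_i f(q_i)-e(R)$. Then}
\[ \Gamma \ge f(|R|)-e(R) \ge 0, \qquad \Gamma+\sum_i \sigma_i \le e_X, \qquad \mu \le 2e_X. \]

The first assertion follows from Lemma \ref{facts}(1) and (3). By the definition of $\sigma_i$,
\[ e_Y-\mu=\sum_i \big( f(q_i)-\sigma_i \big)+e(R)-\eb(R,X). \]
So \eqref{start} reads $e_X \ge \Gamma+\sum_i \sigma_i+\eb(R,X)$. This gives the second assertion, and also the third, since $\eb(Q_i,X) \le 2\sigma_i$ by \ref{loss}.

\item\label{fewedges} \emph{$e_X \le \frac{9}{16}k^2$.}

There are at most $\frac12 \ell ab$ unordered pairs of equally coloured edges between $X$ and $Y$. We bound their number from below.

For an edge $yy'$ of $G[Y]$, at least $a-\ell-\eb(y,X)-\eb(y',X)$ vertices of $X$ are joined to $y$ and $y'$ in the same colour. So at least $(a-\ell)e_Y-\Delta\mu$ of the pairs share an end in $X$. Likewise, at least $(b-\ell)e_X-\Delta\mu$ share an end in $Y$.

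Next consider the $e_Xe_Y$ choices of an edge $xx'$ in $G[X]$ and an edge $yy'$ in $G[Y]$. For all but at most $\Delta^2\mu$ of them, $xyx'y'$ is a $4$-cycle. If this cycle is not monochromatic, its colour changes at two or more vertices, each of which splits $xx'$ or $yy'$. A cycle together with such a vertex is specified by the split edge, the splitting vertex, and a neighbour of that vertex on its own side. Hence at most $\frac12(e_X+e_Y)\ell\Delta$ of the cycles are not monochromatic. Each monochromatic one supplies two pairs of disjoint edges, and different cycles supply different pairs. Altogether,
\[ \tfrac12 \ell ab \ge ae_Y+be_X+2e_Xe_Y-\ell(\Delta+1)(e_X+e_Y)-2\Delta(\Delta+1)\mu. \]
By \eqref{fformula} and \eqref{start}, the left side is at most $a(e_X+e_Y)+\frac14 ak\ell$. Using $\mu \le 2e_X$, we obtain
\begin{equation}\label{product}
2e_Xe_Y \le \tfrac14 ak\ell+\ell(\Delta+1)e_Y+\big( a-b+(\ell+4\Delta)(\Delta+1) \big)e_X.
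\end{equation}

Lemma \ref{facts}(4) gives $e_Y \ge \frac12(m-\frac{n^2}{4}) \ge \frac18 \ell(n-k) \ge 83k\ell$. By \ref{degrees} we have $\frac14 ak\ell \le \frac18(n+2.1k)k\ell \le 1.01ke_Y$ and $\Delta+1 \le 1.05k$. The coefficient of $e_X$ on the right of \eqref{product} is at most $2.1k+5.46k\ell<8k\ell<0.1e_Y$. Dividing by $e_Y$ yields $1.9e_X \le 1.01k+1.05k\ell \le 1.05k^2$, as required.
\end{enumerate}

\medskip

It remains to improve \ref{fewedges} to $e_X=0$. For this we must also account for the loss caused by sets $Q_i$ that are too small. Put
\[ s_i=\max\{k-q_i,0\}, \qquad \tau_i=\sigma_i+s_i^2. \]
Let $J$ be obtained from $\{1,\ldots,p\}$ by removing two indices with the largest values of $s_i$.

\begin{enumerate}[label=(P\arabic*), start=8, wide, labelindent=0pt, itemsep=8pt, parsep=4pt]

\item\label{many} \emph{$|J| \ge 310$ and $\sum_{i \in J} \tau_i \le e_X$.}

We have $e(R) \le \frac12(\ell-\frac k5)|R|$, so \eqref{fformula} gives $\Gamma \ge \frac{k|R|}{10}-\frac{k^2}{8}$. Since $\Gamma \le e_X \le \frac{9}{16}k^2$, it follows that $|R|<7k$. As $b \ge 331k$, we get $p \ge 324/1.04>311$.

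List the numbers $s_i$ as $s'_1 \ge \cdots \ge s'_p$, and group the sets $Q_i$ into consecutive triples in this order, with at most two left over. For the $t$th triple, the value of $f$ at its total size exceeds the sum of its three values $f(q_i)$ by at least $3(s'_{3t})^2$. This follows from Lemma \ref{facts}(1) if $s'_{3t}=0$, and otherwise from Lemma \ref{facts}(2), because every $s_i$ is less than $k/5$. Using Lemma \ref{facts}(1) and (3) once more,
\[ \Gamma \ge \sum_{1 \le t \le p/3} 3(s'_{3t})^2 \ge \sum_{i=3}^p (s'_i)^2=\sum_{i \in J} s_i^2. \]
Now apply \ref{budget}.

\item\label{independent} \emph{$e_X=0$.}

Suppose that $e_X>0$. Then $\tau_i \ge 1$ for every $i$. Indeed, $\tau_i$ is a non-negative integer, and if it were $0$ then $q_i \ge k$ and, by \ref{loss}, $M_i=0$. The set $Q_i$ and an edge of $G[X]$ would then give a $K_{k+2}$, contrary to Lemma \ref{basic}(4).

Let $I=\{ i \in J \mid 21\sqrt{\tau_i}<k \}$. For $i \in I$ we have $6M_i \le 12\tau_i<q_i^2$, so Lemma \ref{star} applies to $Q_i$ and $X$. Let $T_i$ be the resulting star, let $v_i$ be its centre, and put $\zeta_i=z(T_i)+\eb(v_i,X)$. Since $z(T_i) \le 1+s_i+|Q_i \setminus T_i|$, we have
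\[ \zeta_i \le 1+s_i+\sqrt{12\sigma_i}+2\sqrt{\zeta_i} \le 1+\sqrt{13\tau_i}+\tfrac13\zeta_i+3. \]
So $\zeta_i \le 6+5.5\sqrt{\tau_i}$. As $\tau_i \ge 1$, this gives
\begin{equation}\label{zeta}
\zeta_i \le 11.5\sqrt{\tau_i} \qquad\text{and}\qquad k-|T_i| \le \zeta_i-1 \le 10.5\sqrt{\tau_i}.
\end{equation}

Let $W$ be the set of non-isolated vertices of $G[X]$, so that $|W| \ge \sqrt{2e_X}$. By Observation \ref{split}, at most $\zeta_i$ vertices of $X$ split $T_i$. Hence, by \eqref{zeta}, the proportion of vertices of $W$ that split $T_i$ is at most $9\sqrt{\tau_i/e_X}$.

We now show that each $x \in W$ has to split many of the stars. Choose a neighbour $x'$ of $x$ in $X$, and let $U$ be the set of vertices of $Y$ that split $xx'$ or are non-adjacent to one of $x,x'$. Then $|U| \le 5.2k$, by \ref{degrees} and Observation \ref{split}. If $x$ does not split $T_i$, then all pairs between $\{x,x'\}$ and $T_i \setminus U$ are edges of one colour. So $2|T_i \setminus U| \le k$, and by \eqref{zeta},
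\[ 2|T_i \cap U| \ge 2|T_i|-k \ge k-21\sqrt{\tau_i}. \]
The stars are disjoint, and therefore
\begin{equation}\label{unsplit}
\sum_{\substack{i \in I \\ x \text{ does not split } T_i}} \Big( 1-\frac{21\sqrt{\tau_i}}{k} \Big) \le 10.4.
\end{equation}

For $\xi \ge 0$ define
\[ \varphi(\xi)=\max\{1-9\sqrt\xi,\,0\} \cdot \max\{1-16\sqrt\xi,\,0\}. \]
By \ref{fewedges} we have $21\sqrt{\tau_i}/k \le 16\sqrt{\tau_i/e_X}$. In particular $\varphi(\tau_i/e_X)=0$ for $i \in J \setminus I$. Averaging \eqref{unsplit} over $x \in W$ thus gives
\[ \sum_{i \in J} \varphi(\tau_i/e_X) \le 10.4. \]
The two factors of $\varphi$ are non-negative, non-increasing and convex, so $\varphi$ is non-increasing and convex as well. By Jensen's inequality and \ref{many}, the last sum is at least
\[ |J|\,\varphi(1/|J|)=\big( \sqrt{|J|}-9 \big)\big( \sqrt{|J|}-16 \big) \ge 8.6 \cdot 1.6>10.4, \]
a contradiction.
\end{enumerate}

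\medskip

By \ref{independent}, \ref{budget} and \ref{loss}, the numbers $\mu$, $\Gamma$, $M_i$ and $e(Q_i,Y_i)$ all vanish, and $e(R)=f(|R|)$. So $X$ is an independent set completely joined to $Y$, and no edge joins two of the sets $Q_1,\ldots,Q_p,R$. Each of these sets is a clique of size at most $k$, by \ref{oversize} and Lemma \ref{facts}(3). Finally, $\Gamma=0$ now says that $e_Y=f(b)$, so by Lemma \ref{facts}(1) at most one of the non-empty cliques is smaller than $k$. Hence $G$ is isomorphic to $H^k_{a,b}$.
\end{proof}

We remove the degree condition by deleting vertices of small degree, as in \cite{adh}. It is shown there that at least $\sqrt n$ vertices survive. Lemma \ref{basic}(3) shows that in fact a constant proportion do.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a $k$-admissible graph with $n \ge 1000k$ vertices and $m \ge h(n)$ edges. It suffices to show that $G$ is isomorphic to some $H^k_{a,n-a}$.

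Whenever the current graph has $i$ vertices and a vertex of degree less than $\frac{i-1}{2}$, delete that vertex. The process ends with a graph $G'$ having $n'$ vertices, $m'$ edges and minimum degree at least $\frac{n'-1}{2}$. By Lemma \ref{facts}(4) we have $m' \ge h(n')$, and the inequality is strict if $n'<n$.

Since $\frac{i^2}{4}-\frac{(i-1)^2}{4}>\frac{i-1}{2}$, we also have $m'-\frac{n'^2}{4} \ge m-\frac{n^2}{4}$. Lemmas \ref{basic}(3) and \ref{facts}(4) now give
\[ \frac38 \ell n' \ge m'-\frac{n'^2}{4} \ge m-\frac{n^2}{4} \ge \frac{\ell(n-k)}{4}, \]
so $n' \ge \frac23(n-k) \ge 666k$. By Lemma \ref{mainlemma}, $G'$ is isomorphic to some $H^k_{a,n'-a}$. In particular $m' \le h(n')$. Therefore no vertex was deleted, and $G=G'$.
\end{proof}

\end{document}
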